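\documentclass{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{An elementary upper bound for the orbifold Yamabe invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Akutagawa bounded the Yamabe invariant of a compact orbifold by that of a generalized connected sum,
and gave a sufficient condition for equality.
We prove his theorem from one cut-off identity and the inequalities of H\"older and Sobolev.
No differential equation is solved, and no metric is flattened near the singular points.
The same argument applies directly to ALE spaces,
and so recovers the orbifold Yamabe invariant of the canonical model of a surface of general type.
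\end{abstract}

\maketitle

\section{\bf Introduction and Main Results}

Let $M$ be a closed manifold of dimension $n \geq 3$.
For a metric $g$ on $M$ with scalar curvature $R_g$, put
$$
E(g) := \frac{\int_M R_g\, d\mu_g}{{\rm Vol}_g(M)^{(n-2)/n}}, \qquad
Y(M, [g]) := \inf_{\tilde g \in [g]} E(\tilde g), \qquad
Y(M) := \sup_{g} Y(M, [g]).
$$
The second quantity is the {\it Yamabe constant} of the conformal class $[g]$.
The third is the {\it Yamabe invariant} of O.~Kobayashi \cite{Ko} and Schoen \cite{Sc}.
Akutagawa and Botvinnik \cite{AB2} extended both to compact orbifolds with finitely many singular points,
where they are written $Y(M, [g]_{orb})$ and $Y^{orb}(M)$ (see Section~2).

Consider two such $n$-orbifolds $M_1, M_2$, not necessarily connected,
each having $\ell$ singular points with structure groups $\Gamma_1, \dots, \Gamma_\ell < O(n)$.
Fix disjoint uniformizing charts $x$ at these points,
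for instance normal coordinates of reference metrics,
scaled so as to contain the closed unit ball.
Deleting the sets $\{|x| < 1\}/\Gamma_j$ from $M_i$ leaves a compact manifold $W_i$
with boundary $Z = \sqcup_{j} (S^{n-1}/\Gamma_j)$.
The closed manifold
$$
N := W_1 \cup_Z W_2
$$
is the {\it generalized connected sum} of $M_1$ and $M_2$.
Our purpose is to give a short proof of the main theorem of \cite{Ak}.

\begin{thmA}[Akutagawa]
Suppose that one of the following holds:
$$
{\rm (i)}\ \ Y(N) \leq 0 \ \text{ and }\ Y^{orb}(M_2) > 0; \qquad
{\rm (ii)}\ \ Y(N) < 0 \ \text{ and }\ Y^{orb}(M_2) \geq 0.
$$
Then $Y^{orb}(M_1) \leq Y(N) \leq 0$.
If, in addition, $\check g$ is an orbifold metric on $M_1$ with constant scalar curvature
and $E(\check g) = Y(N)$, then
$$
Y^{orb}(M_1) = Y(M_1, [\check g]_{orb}) = Y(N).
$$
\end{thmA}

The model for this result is Kobayashi's inequality for connected sums \cite{Ko}.
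Its proof makes both metrics conformally flat near the gluing points,
checks that the Yamabe constants change little,
inserts a long cylinder, and cuts a test function along a suitable slice.
The proof of Theorem~A in \cite{Ak} rests on extensions of these steps:
an orbifold approximation lemma with the resulting comparison between orbifold and cylindrical invariants
\cite[Section~2]{AB2},
and a gluing inequality for cylindrical manifolds \cite[Theorem~G]{AB1}.
For the equality, \cite{Ak} solves an orbifold Yamabe problem by blow-up analysis
and appeals to uniqueness of the solution.
For smooth manifolds there are other approaches to Kobayashi's inequality.
Petean and Yun \cite{PY} apply the Gromov--Lawson construction to Yamabe metrics,
and Ammann, Dahl and Humbert \cite{ADH} analyze solutions of the Yamabe equation on the glued manifold.
Recently Li \cite[Section~4]{Li} localized the energy by cut-off functions
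for summands with non-negative Yamabe constants,
using a comparison metric with an exact product neck.

We keep Kobayashi's long neck, but we split a test function into three pieces instead of two.
The outer pieces live where the glued metric is exactly conformal to one of the given metrics.
The middle piece lives where the scalar curvature is positive, so its energy has the favorable sign.
The two metrics therefore need not agree anywhere.
This removes the approximation lemma, the continuity of the Yamabe constant, and the choice of a slice.
What is given up is the sharp lower bound for $Y(N)$ when both summands are positive,
and Theorem~A needs only the sign in that case.

The individual tools are known.
The splitting identity is the IMS localization formula \cite[Chapter~3]{CFKS}.
Pasting two nearly cylindrical metrics by a cut-off is standard (see for example \cite{MP}),
and positive curvature on a neck is used to control the spectrum of the conformal Laplacian in \cite{BD}.
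For the equality we use the familiar H\"older bound for non-positive Yamabe constants
(\cite{Ko}, cf.~\cite[Section~3]{PY}).
It makes the existence theorem of \cite{Ak} unnecessary here, and we do not reprove that theorem.

The principal application in \cite{Ak} concerns a minimal complex surface $X$ of general type containing $(-2)$-curves.
Its Yamabe invariant was found by LeBrun \cite{Le},
and its canonical model $X_{can}$ carries a K\"ahler--Einstein orbifold metric $\check g$ by R.~Kobayashi \cite{KoR}.

\begin{thmB}[Akutagawa]
For such a surface, $Y^{orb}(X_{can}) = Y(X_{can}, [\check g]_{orb}) = Y(X)$.
\end{thmB}

Section~2 contains the definitions, the gluing estimate and the inequality of Theorem~A.
The equality is proved in Section~3.
In Section~4 we deduce Theorem~B, without the conformal compactification of ALE spaces used in \cite{Ak}.

\section{\bf The orbifold Yamabe invariant}

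Throughout, $p := \frac{2n}{n-2}$ and $\alpha_n := \frac{4(n-1)}{n-2}$.
For a metric $g$ and a function $u$, we write
$$
q_g(u) := \int \big( \alpha_n |\nabla u|^2 + R_g u^2 \big)\, d\mu_g, \qquad
Q_g(u) := \frac{q_g(u)}{\|u\|_p^2}.
$$
On a space of finite volume $V$, H\"older's inequality gives
\begin{equation}\label{holder}
\|u\|_2^2 \leq V^{2/n}\, \|u\|_p^2 .
\end{equation}

\begin{defi}[\cite{AB2}]
By a {\it compact $n$-orbifold} we mean a compact Hausdorff space $M$
that is a smooth $n$-manifold away from a finite set $\Sigma$,
with a chart at each point of $\Sigma$ onto a ball in $\mathbb{R}^n$ modulo a finite group $\Gamma < O(n)$
acting freely on $\mathbb{R}^n - \{0\}$.
Functions and {\it orbifold metrics} on $M$ are required to be smooth on $M - \Sigma$
and to lift to smooth ones on these balls.
We set
$$
Y(M, [g]_{orb}) := \inf_{u > 0} E(u^{4/(n-2)} g) = \inf_{u > 0} Q_g(u), \qquad
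Y^{orb}(M) := \sup_g Y(M, [g]_{orb}).
$$
The two infima agree by integration by parts, as on a manifold.
\end{defi}

\begin{defi}
Let $W$ be a compact $n$-manifold with boundary $Z$, and let $X = W \cup_Z (Z \times [0, \infty))$.
Given a metric $h$ on $Z$, put $g_{cyl} := h + dt^2$,
and let $|k|_{C^2} := |k| + |\nabla k| + |\nabla^2 k|$ be the pointwise norm defined by $g_{cyl}$.
A metric $g$ on $X$ is {\it asymptotic to} $g_{cyl}$
if $|g - g_{cyl}|_{C^2} \to 0$ uniformly as $t \to \infty$.
The {\it Yamabe constant} of any metric $g$ on $X$ is
$$
Y(X, [g]) := \inf \{ Q_g(v) \ |\ v \in C_c^\infty(X),\ v \not\equiv 0 \}.
$$
It depends only on $[g]$, because $Q_{f^{4/(n-2)} g}(v) = Q_g(fv)$ for smooth $f > 0$.
\end{defi}

For an orbifold $M$ with fixed charts, $M - \Sigma$ has this form with $t = -\log |x|$.
On its ends $|x|^{-2} g_{\mathbb{R}^n} = h_0 + dt^2$,
where $h_0$ is the metric of curvature one on $Z = \sqcup_j (S^{n-1}/\Gamma_j)$.

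\begin{prop}\label{ends}
For each orbifold metric $g$ on $M$,
there is a metric $\bar g$ on $M - \Sigma$, asymptotic to $h_0 + dt^2$,
with $Y(M - \Sigma, [\bar g]) \geq Y(M, [g]_{orb})$.
\end{prop}

\begin{proof}
At a singular point, the positive matrix $A = (g_{ab}(0))$ commutes with $\Gamma$.
Multiply the vector field $x \mapsto -\frac12 (\log A) x$ by a radial cut-off equal to $1$ near $0$.
The time-one flow is $\Gamma$-equivariant and equals $A^{-1/2}$ near $0$.
Pulling $g$ back by these flows does not change its Yamabe constant,
so we may assume that $g_{ab}(0) = \delta_{ab}$ in every chart.
Then $|x|^m |\partial^m (g_{ab} - \delta_{ab})| = O(|x|)$ for $m = 0, 1, 2$, that is,
$$
\big|\, |x|^{-2} g - (h_0 + dt^2) \big|_{C^2} = O(e^{-t}).
$$
Let $\bar g$ be conformal to $g$ on $M - \Sigma$ and equal to $|x|^{-2} g$ near $\Sigma$.

If $0 \not\equiv v \in C_c^\infty(M - \Sigma)$,
then $u_\varepsilon := \sqrt{v^2 + \varepsilon^2}$ is smooth and positive on $M$.
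It satisfies $|\nabla u_\varepsilon| \leq |\nabla v|$ and tends uniformly to $|v|$ as $\varepsilon \to 0$.
Hence $Y(M, [g]_{orb}) \leq \limsup_{\varepsilon \to 0} Q_g(u_\varepsilon) \leq Q_g(v)$.
Now take the infimum over $v$ and use conformal invariance.
\end{proof}

The next estimate is the heart of the proof.

\begin{thm}\label{glue}
Let $N = W_1 \cup_Z W_2$ be a closed $n$-manifold, and let $h$ be a metric on $Z$ with $R_h > 0$.
For $i = 1, 2$, let $g_i$ be a metric on $X_i = W_i \cup_Z (Z \times [0, \infty))$
asymptotic to $g_{cyl} = h + dt^2$,
and let $y_i \leq Y(X_i, [g_i])$ be a real number.
Then:
\begin{enumerate}
\item[(a)] $Y(N) \geq \min\{y_1, 0\} + \min\{y_2, 0\}$;
\item[(b)] $Y(N) > 0$ if $y_1, y_2 > 0$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix a smooth function $\beta : \mathbb{R} \to [0, 1]$
that equals $0$ on $(-\infty, \frac13]$ and $1$ on $[\frac23, \infty)$.
For $L \geq 1$, regard $N$ as $W_1 \cup (Z \times [0, 3L]) \cup W_2$,
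where the end coordinate of $X_1$ is $t$ and that of $X_2$ is $3L - t$.
Define a metric $g_L$ on $N$ by $g_L := g_i$ on $W_i$ and
$$
g_L := \big(1 - \beta(\tfrac{t}{L} - 1)\big)\, g_1 + \beta(\tfrac{t}{L} - 1)\, g_2
\qquad \text{on the neck } Z \times [0, 3L].
$$
By the product rule, $|g_L - g_{cyl}|_{C^2}$ on the neck is at most
a constant independent of $L$ times $\max_i \sup_{t \geq 0} |g_i - g_{cyl}|_{C^2}$.
We can make this as small as we wish by first absorbing a fixed long collar into each $W_i$,
which changes neither $(X_i, g_i)$ nor the diffeomorphism type of $N$.
So we may assume that, for all $L \geq 1$,
$$
\tfrac12\, g_{cyl} \leq g_L \leq 2\, g_{cyl}, \qquad
R_{g_L} \geq \kappa := \tfrac12 \min_Z R_h > 0 \qquad \text{on the neck}.
$$
From now on all norms refer to $g_L$, and $C$ denotes positive constants independent of $L$.
The volume $V$ of $(N, g_L)$ satisfies $V \leq CL$.

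Put $\theta := \frac{\pi}{2}\, \beta(\frac{t}{L})\, \beta(3 - \frac{t}{L})$ on the neck
and $\theta := 0$ elsewhere.
Then $\theta$ is smooth, $|\nabla \theta| \leq C/L$, and $\theta = \frac{\pi}{2}$ for $L \leq t \leq 2L$.
Given $u \in C^\infty(N)$, write
$$
u \cos\theta = v_1 + v_2, \qquad u \sin\theta = w,
$$
where $v_1$ is supported in $W_1 \cup \{t < L\}$ and $v_2$ in $W_2 \cup \{t > 2L\}$.
Pointwise,
\begin{gather*}
v_1^2 + v_2^2 + w^2 = u^2, \\
|\nabla v_1|^2 + |\nabla v_2|^2 + |\nabla w|^2 = |\nabla u|^2 + u^2 |\nabla \theta|^2 .
\end{gather*}
Since $g_L = g_i$ near the support of $v_i$, we have $q_{g_L}(v_i) \geq y_i \|v_i\|_p^2$.
Since $w$ is supported in the neck, we have $q_{g_L}(w) \geq \kappa \|w\|_2^2$.
Adding these, we obtain
\begin{equation}\label{key}
q_{g_L}(u) \geq y_1 \|v_1\|_p^2 + y_2 \|v_2\|_p^2 + \kappa \|w\|_2^2 - C L^{-2} \|u\|_2^2 .
\end{equation}

(a) In \eqref{key}, drop the term with $w$, use $\|v_i\|_p \leq \|u\|_p$,
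and apply \eqref{holder} to $u$. This gives
$$
Y(N) \geq Y(N, [g_L]) \geq \min\{y_1, 0\} + \min\{y_2, 0\} - C L^{-2 + 2/n}.
$$
Now let $L \to \infty$.

(b) Apply \eqref{holder} to $v_1$ and $v_2$ instead. Then \eqref{key} becomes
$$
q_{g_L}(u) \geq c\, \|u\|_2^2, \qquad
c := \min\{ y_1 V^{-2/n},\ y_2 V^{-2/n},\ \kappa \} - C L^{-2}.
$$
As $V \leq CL$ and $2/n < 2$, we can fix $L$ so large that $c > 0$.
With $K := \max_N |R_{g_L}|$, it follows that
$$
\alpha_n \|\nabla u\|_2^2 + \|u\|_2^2 \leq q_{g_L}(u) + (K + 1) \|u\|_2^2
\leq \Big(1 + \frac{K + 1}{c}\Big)\, q_{g_L}(u).
$$
By the Sobolev inequality on the fixed closed manifold $(N, g_L)$,
the left side is at least a positive constant times $\|u\|_p^2$.
Thus $Y(N) \geq Y(N, [g_L]) > 0$.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem~A]
Write $Y_i := Y^{orb}(M_i)$.
As $R_{h_0} = (n-1)(n-2) > 0$, Proposition~\ref{ends} allows us to apply Theorem~\ref{glue}
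with any numbers $y_i < Y_i$.
Both (i) and (ii) give $Y_2 \geq 0$, so letting $y_i \to Y_i$ in (a) yields
$$
Y(N) \geq \min\{Y_1, 0\}.
$$
It remains to exclude $Y_1 > 0$.
In case (ii) this would give $Y(N) \geq 0$, and in case (i) it would give $Y(N) > 0$ by (b).
Either contradicts the hypothesis. Hence $Y_1 \leq Y(N) \leq 0$.
\end{proof}

\section{\bf The case of equality}

A metric of constant non-positive scalar curvature is itself a minimizer in its conformal class,
so no existence theory is needed.

\begin{prop}\label{min}
If an orbifold metric $\check g$ on a compact orbifold $M$ has constant scalar curvature $R \leq 0$,
then $Y(M, [\check g]_{orb}) = E(\check g)$.
\end{prop}

\begin{proof}
Let $V = {\rm Vol}_{\check g}(M)$. For every $u > 0$, the sign of $R$ and \eqref{holder} give
$$
q_{\check g}(u) \geq R\, \|u\|_2^2 \geq R\, V^{2/n} \|u\|_p^2 = E(\check g)\, \|u\|_p^2 ,
$$
with equality for $u \equiv 1$.
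\end{proof}

\begin{proof}[Proof of the equality in Theorem~A]
Since $E(\check g) = Y(N) \leq 0$, the constant $R_{\check g}$ is non-positive.
By Proposition~\ref{min} and the inequality already proved,
\[
Y(N) = E(\check g) = Y(M_1, [\check g]_{orb}) \leq Y^{orb}(M_1) \leq Y(N). \qedhere
\]
\end{proof}

\section{\bf An exact computation}

Let $X$ be as in Theorem~B.
The singularities of $X_{can}$ have the form $\mathbb{C}^2/\Gamma_j$ with $\Gamma_j < SU(2)$ finite,
and $X$ is the minimal resolution of $X_{can}$.
We use two published results, both of which also enter the proof in \cite{Ak}.

\begin{enumerate}
\item[(I)] (LeBrun \cite{Le}, R.~Kobayashi \cite{KoR}.)
The orbifold $X_{can}$ admits a K\"ahler--Einstein orbifold metric $\check g$,
and, in terms of the Euler characteristic and signature of $X$,
$$
Y(X) = -4\sqrt{2}\, \pi \sqrt{2\chi(X) + 3\tau(X)} = E(\check g) < 0 .
$$
\item[(II)] (Kronheimer \cite{Kr}; for this form of the asymptotics see \cite[Sections~2, 3]{Jo}.)
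The minimal resolution $\pi_j : P_j \to \mathbb{C}^2/\Gamma_j$ carries a Ricci-flat metric $k_j$ with
$\partial^m \big( (\pi_j)_* k_j - g_{\mathbb{R}^4} \big) = O(|x|^{-4-m})$
as $|x| \to \infty$, for all $m \geq 0$.
\end{enumerate}

\begin{proof}[Proof of Theorem~B]
Use holomorphic uniformizing charts on $M_1 = X_{can}$ to define $W_1$.
Then $X = W_1 \cup_Z W_2$ with $W_2 = \sqcup_j\, \pi_j^{-1}(\{|x| \leq 1\})$.
Put $X_2 := \sqcup_j P_j$, with end coordinate $t = \log |x|$.
Let $g_2$ be conformal to $k_j$ on each $P_j$ and equal to $|x|^{-2} k_j$ on its end.
By (II), $g_2$ is asymptotic to $h_0 + dt^2$,
and $Y(X_2, [g_2]) \geq 0$ because each $k_j$ is scalar-flat.

Apply Proposition~\ref{ends} to $X_{can}$, and then Theorem~\ref{glue}(a)
with $y_2 = 0$ and $y_1 \to Y^{orb}(X_{can})$.
We get $Y(X) \geq \min\{Y^{orb}(X_{can}), 0\}$.
Since $Y(X) < 0$, this means $Y^{orb}(X_{can}) \leq Y(X)$.
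Finally, (I) and Proposition~\ref{min} give
\[
Y(X) = E(\check g) = Y(X_{can}, [\check g]_{orb}) \leq Y^{orb}(X_{can}) \leq Y(X). \qedhere
\]
\end{proof}

\end{document}
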